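\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\P{\mathbb P}
\def\OO{{\cal O}}
\def\HH{{\cal H}}
\def\XX{{\cal X}}
\def\mm{{\mathfrak m}}
\def\Sp{{\rm Sp}}

\newtheorem{theorem}{Theorem}
\newtheorem{statement}{Statement}

\newenvironment{definition}
{\smallskip\noindent{\bf Definition\/}:}{\smallskip\par}
\newenvironment{examples}
{\smallskip\noindent{\bf Examples\/}.}{\medskip\par}
\newenvironment{remarks}
{\smallskip\noindent{\bf Remarks\/}.}{\smallskip\par}
\newenvironment{proof}
{\noindent{\bf Proof\/}.}{{ $\Box$}\smallskip\par}

\title{Simple invariant singularities and monodromy\thanks{
Math. Subject Class. 14B05, 32S40, 32S35, 58K70. Keywords: finite group actions,
simple singularities, monodromy groups, spectrum.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By a criterion of Arnold, a function germ in $4s+3$ variables is simple if and only if
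its intersection form is negative definite, and if and only if its monodromy group is
finite. Equivariant versions were known for the group $\Z_2$, for corner singularities
and for some actions of $\Z_3$. We prove the criterion for all real actions of all finite
groups. For non-real actions it fails in both directions, and we give a replacement valid
for every action: an invariant germ is simple if and only if one of its twisted monodromy
groups is irreducible and relatively compact.
\end{abstract}

\section*{Introduction}

The simple function germs, i.e. those whose deformations have no moduli, were classified
in \cite{Ar72}. They can be recognized from their vanishing homology. If the number of
variables is $3$ modulo $4$, simplicity is equivalent to the negative definiteness of the
intersection form and to the finiteness of the monodromy group: see \cite{AGV}, and
\cite{Entov} for a treatment without normal forms. In \cite{Ar78} this criterion was
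extended to boundary singularities, i.e. to germs invariant under a reflection. In that
case the form and the group are considered on the anti-invariant cycles.

Simplicity makes sense for germs invariant under any finite group $G$ (see
\cite{Slodowy}), and there arises the problem of a criterion in this generality.
Gusein-Zade and Rauch solved it for arbitrary actions of $\Z_2$ and for corner
singularities \cite{GZR2}. In \cite{GZR3} they gave a criterion in terms of the
intersection form for some actions of $\Z_3$. To our knowledge, the problem remained open
for other actions. Lists of normal forms exist in special cases (see, e.g.,
\cite{Astashov}), but already the existence of a simple germ for a given action is a
delicate question \cite{Proskurnin}. A general criterion therefore calls for an argument
which does not use a classification.

Here we solve the problem for all finite groups and all actions. To an invariant germ $f$
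and a rational number $\theta=l/N\in(0,1)$ we attach a character subspace of the vanishing
homology of $f+z^N$, with its Hermitian form and its monodromy group $\Gamma_\theta$.
(For cyclic symmetries, monodromy groups on character subspaces were studied by Goryunov
\cite{Goryunov}.) We show that $f$ is simple if and only if some group $\Gamma_\theta$ is
irreducible and relatively compact, and if and only if the invariant part of the spectrum
of $f$ has width less than one (Theorem~\ref{main}). For real actions this gives Arnold's
criterion in its original form (Theorem~\ref{real}). For non-real ones we show by examples
that the original conditions are neither necessary nor sufficient. The main step is that a
relatively compact monodromy group preserves the Hodge filtration of the vanishing
cohomology.

\section{$G$-invariant germs and their deformations}\label{sec1}

Let $G\subset GL(n,\C)$ be a finite group. (Every action of a finite group on $(\C^n,0)$
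can be linearized.) Let $\mm$ be the maximal ideal of $\OO=\OO_{\C^n,0}$. Throughout the
paper $f\in\mm^2$ is a $G$-invariant germ with an isolated critical point. Let $J_f$ be
its Jacobian ideal, $Q_f=\OO/J_f$, $\mu=\dim Q_f$ and $\nu=\dim Q_f^G$. Two invariant
germs are {\em $G$-equivalent} if they differ by an automorphism of $(\C^n,0)$ commuting
with $G$. We use the following equivariant versions of standard facts (see
\cite{Slodowy}; they follow from the usual proofs by averaging over $G$).
\begin{enumerate}
\item[1)] For $k>\mu$, the $k$-jet of $f$ determines $f$ up to $G$-equivalence. The
tangent space to its orbit in $(\mm^2/\mm^{k+1})^G$ is $(\mm J_f/\mm^{k+1})^G$.
\item[2)] The germ $f$ is $G$-equivalent to a sum $q(u)+g(v)$, where $u$ and $v$ are
coordinates on complementary subrepresentations, $q$ is a non-degenerate quadratic form
and $g\in\mm^3$.
\item[3)] If invariant polynomials $\varphi_1=1,\varphi_2,\ldots,\varphi_\nu$ give a basis
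of $Q_f^G$, then every invariant deformation of $f$ is equivalent to one induced from
$$
f_\lambda=f+\lambda_1\varphi_1+\ldots+\lambda_\nu\varphi_\nu .
$$
This {\em $G$-miniversal deformation} is unique up to isomorphism.
\end{enumerate}

\begin{definition}
The germ $f$ is {\em $G$-simple} if, for $k>\mu$, some neighbourhood of its $k$-jet in
$(\mm^2/\mm^{k+1})^G$ meets only finitely many $G$-equivalence classes.
\end{definition}

By 1) and the semicontinuity of the Milnor number, this does not depend on $k$.

Let $\Lambda\subset\C^\nu$ be a small ball centred at the origin. The Jacobian algebras of
the functions $f_\lambda$ form a $G$-vector bundle over $\Lambda$. Hence the $\varphi_j$
give a basis of its invariant part
\begin{equation}\label{eq1}
\bigoplus_i Q_{f_\lambda,x_i}^{G_{x_i}}
\end{equation}
for each $\lambda\in\Lambda$. Here the $x_i$ represent the orbits of critical points of
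$f_\lambda$ near the origin, and $G_x$ is the isotropy subgroup of $x$.

\begin{definition}
A critical point $x$ of $f_\lambda$ is {\em stable} if $\dim Q_{f_\lambda,x}^{G_x}=1$.
The germ $f$ {\em splits into stable germs} if, for some arbitrarily small $\lambda$, all
critical points of $f_\lambda$ are stable.
\end{definition}

Assume that this is the case. Then the algebra (\ref{eq1}) is reduced for $\lambda$
outside a proper analytic subset, and for such $\lambda$ there are $\nu$ critical orbits.
Invariant deformations of a stable germ are trivial up to additive constants. So the
points $x_i$ depend holomorphically on $\lambda$, and the critical values $u_i$ satisfy
$\partial u_i/\partial\lambda_j=\varphi_j(x_i)$. This matrix is invertible, i.e. the $u_i$
are local coordinates. Consequently the set $\Sigma$ of those $\lambda$ for which
$f_\lambda$ has fewer than $\nu$ critical values is a proper analytic subset of $\Lambda$.

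Let us call $f$ {\em $G$-quasihomogeneous} if it is a polynomial of degree $1$ with
respect to a $G$-invariant grading in which the variables have rational weights
$w_i\in(0,1/2]$. We shall use the following condition.
\begin{enumerate}
\item[(Q)] Up to $G$-equivalence, $f$ is $G$-quasihomogeneous and $Q_f^G$ is concentrated
in degrees less than $1$.
\end{enumerate}

\begin{statement}\label{st1}
{\rm a)} If $f\in J_f$, then $f$ is $G$-equivalent to a $G$-quasi\-homo\-ge\-neous germ.

{\rm b)} A $G$-simple germ satisfies {\rm (Q)}.
\end{statement}

\begin{proof}
a) Using 2) and giving the variables $u$ the weight $1/2$, we may assume that
$f\in\mm^3$. By K.~Saito's theorem \cite{Saito}, $f$ is quasihomogeneous with weights in
$(0,1/2]$ in some coordinates, possibly not equivariant ones. Let $E$ be the corresponding
Euler field, $Ef=f$. For $\gamma\in G$ the field $\gamma_*E-E$ annihilates $f$. The
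partial derivatives of $f$ form a regular sequence, so the coefficients of this field
belong to $J_f\subset\mm^2$. Thus the average $\xi$ of $E$ over $G$ has the same linear
part as $E$, and $\xi f=f$.

Let $\xi_s$ be the semisimple part of $\xi$ on $\OO/\mm^{k+1}$, $k>\mu$. It is a
derivation commuting with $G$, and $\xi_sf=f$. Choose a complement to $\mm^2/\mm^{k+1}$ in
$\mm/\mm^{k+1}$ invariant under $G$ and $\xi_s$. It defines an equivariant change of
coordinates after which the $k$-jet of $f$ is $G$-quasihomogeneous. It remains to
apply~1).

b) Let $\varphi\in(\mm^2)^G$. Some orbit in the space of jets contains infinitely many
points of the line $f+s\varphi$. Being a locally closed algebraic set, it contains all but
finitely many of them. By 1),
\begin{equation}\label{eq2}
\varphi\in J_{f+s\varphi}\quad\mbox{for all small } s\ne0 .
\end{equation}
For $\varphi=f$ this gives $f\in J_f$, so we may assume that $f$ is $G$-quasihomogeneous.
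Suppose that an invariant homogeneous $\varphi$ of degree at least $1$ is non-zero in
$Q_f$. Then $\varphi\in\mm^2$. For small $s$ the germ $f+s\varphi$ is
semiquasihomogeneous with the same weights and thus has the Milnor number $\mu$. Therefore
the algebras $Q_{f+s\varphi}$ form a vector bundle, and $\varphi$ remains non-zero in
them. This contradicts (\ref{eq2}).
\end{proof}

We need two known facts about deformations without symmetry.
\begin{enumerate}
\item[(A)] If all critical points of a small deformation of $f$ have the same critical
value, then there is only one critical point \cite{Gabrielov, Le}.
\item[(B)] Let $f$ be quasihomogeneous of degree $1$ and let $e_1,\ldots,e_\mu$ be a
homogeneous basis of $Q_f$. For small $c$, the function $f+\sum c_ie_i$ has a critical
point with the value $0$ and the Milnor number $\mu$ if and only if $c_i=0$ whenever
$\deg e_i<1$ \cite{Varchenko}.
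\end{enumerate}

\begin{statement}\label{st2}
Let $f$ satisfy {\rm (Q)}. Then:

{\rm a)} $f$ splits into stable germs;

{\rm b)} for any holomorphic family $g_s\in(\mm^2)^G$ with $g_0=f$ and with constant
Milnor number, the derivative $\dot g_0$ belongs to $(\mm J_f)^G$.
\end{statement}

\begin{proof}
We may assume that $f$ is $G$-quasihomogeneous. Choose the $\varphi_j$ homogeneous and
complete them to a homogeneous basis $e_1,\ldots,e_\mu$ of $Q_f$.

a) We use an equivariant version of the Lyashko--Looijenga map \cite{Looijenga}. Let
$\ell(\lambda)$ be the characteristic polynomial of the multiplication by $f_\lambda$ in
the algebra (\ref{eq1}). Its coefficients are quasihomogeneous polynomials in the
$\lambda_j$ with respect to the positive weights $1-\deg\varphi_j$. If they all vanish at
a small $\lambda$, then all critical values of $f_\lambda$ are zero, and (A) and (B) give
$\lambda=0$. Thus the map $\ell:\C^\nu\to\C^\nu$ is finite and hence surjective. So there
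are arbitrarily small $\lambda$ for which $f_\lambda$ has $\nu$ different critical values.
For them all summands in (\ref{eq1}) are one-dimensional.

b) By the usual versality theorem, $g_s=(f+\sum c_i(s)e_i)\circ\psi_s$ with $c_i(0)=0$ and
$\psi_0={\rm id}$. By (B), only the $e_i$ of degree at least $1$ occur. They belong to
$\mm^2$, so the critical point stays at the origin and $\psi_s(0)=0$. Differentiating and
averaging over $G$, we get $\dot g_0\in\mm J_f+h$, where $h$ is an invariant polynomial
all of whose terms have degree at least $1$. By (Q), $h\in J_f$. The partial derivatives
of $f$ have degrees less than $1$, and therefore $h\in\mm J_f$.
\end{proof}

\section{Twisted monodromy groups and the $G$-spectrum}\label{sec2}

Let $\theta=l/N\in(0,1)$ be a reduced fraction. The product $K$ of $G$ and of the group of
$N$-th roots of unity acts on $\C^n\times\C$ and preserves the germ $f(x)+z^N$. On the
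form $z^{l-1}dx\wedge dz$, where $dx=dx_1\wedge\ldots\wedge dx_n$, it acts by the
character
$$
\rho(\gamma,\varepsilon)=\varepsilon^l\det\gamma .
$$
A superscript $\rho$ will denote the corresponding isotypic component. Let
$$
X_\lambda=\{f_\lambda(x)+z^N=0\}\cap B,
$$
where $B$ is a $K$-invariant Milnor ball. Let $\Delta\subset\Lambda$ be the discriminant,
i.e. the set of $\lambda$ such that $0$ is a critical value of $f_\lambda$. Over
$\Lambda\setminus\Delta$ the $X_\lambda$ form a fibration, trivial near the boundary of
$B$. Its fibre $X$ is the Milnor fibre of $f+z^N$. Put
$$
H_\theta=H_\theta(f)=H_n(X;\C)^\rho .
$$
The dual space is $H^\theta=H^n(X;\C)^\rho$. The intersection number defines the Hermitian
form $i^n\,a\circ\overline b$ on $H_n(X;\C)$, and different isotypic components are
orthogonal with respect to it. By {\em the form} on $H_\theta$ we mean its restriction.

\begin{definition}
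The {\em twisted monodromy group} $\Gamma_\theta$ of $f$ is the image of
$\pi_1(\Lambda\setminus\Delta)$ in $GL(H_\theta)$.
\end{definition}

Let us recall some consequences of the Picard--Lefschetz theory \cite{AGV}. The group
$\Gamma_\theta$ preserves the form and acts trivially on its radical. It contains the
classical monodromy of $f+z^N$, which corresponds to a loop in the $\lambda_1$-axis. The
fixed space of the classical monodromy is exactly the radical.

For $\lambda\in\Lambda$, a distinguished system of paths identifies $H_n(X;\C)$, as a
$K$-module, with the sum of the vanishing homology groups of all critical points of
$f_\lambda+z^N$. The points of one orbit contribute an induced representation. Hence
\begin{equation}\label{eq3}
H_\theta(f)=\bigoplus_i H_\theta(f_\lambda,x_i),
\end{equation}
where the $i$-th summand is defined by the germ of $f_\lambda$ at $x_i$ and by the group
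$G_{x_i}$. The local Milnor fibres at the points of one orbit are disjoint. So on each
summand the form of $f$ restricts to a positive multiple of the form of the corresponding
germ.

The space $\Omega_f=Q_f\,dx$ carries the decreasing filtration $V^\alpha$ induced from the
Brieskorn lattice. Its jumps form the spectrum of $f$, which we place in the interval
$(0,n)$. This filtration is $G$-invariant.

\begin{definition}
The {\em $G$-spectrum} $\Sp^G(f)$ consists of the $\nu$ jumps of $V^\bullet$ on the
subspace $Q_f^G\,dx$. Its {\em width} is the difference between the largest and the
smallest of them.
\end{definition}

We use the following properties (see \cite{SS, St76, St77, AGV}).
\begin{enumerate}
\item[(S1)] $fV^\alpha\subset V^{\alpha+1}$.
\item[(S2)] The filtration on $\Omega_{f+z^N}=\Omega_f\otimes\Omega_{z^N}$ is the product
one. So its jumps on $\Omega_{f+z^N}^\rho=Q_f^G\,z^{l-1}dx\wedge dz$ are the numbers
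$\alpha+\theta$, $\alpha\in\Sp^G(f)$.
\item[(S3)] Let $F^\bullet$ be the Hodge filtration on $H^n(X;\C)$. For
$n-p<\beta\le n+1-p$, the space ${\rm Gr}_V^\beta\Omega_{f+z^N}$ is canonically isomorphic
to the part of ${\rm Gr}_F^pH^n(X;\C)$ with the monodromy eigenvalue $e^{-2\pi i\beta}$.
Hence $\dim{\rm Gr}_F^pH^\theta$ is the number of $\alpha\in\Sp^G(f)$ with
$\alpha+\theta\in(n-p,n+1-p]$, and $\dim H_\theta=\nu$.
\item[(S4)] If $f$ is quasihomogeneous, $V^\bullet$ is the filtration by the degrees of
forms. In this case the part of $H^n(X;\C)$ with eigenvalues different from $1$ is a pure
Hodge structure polarized by the intersection form. The Hermitian form is definite on each
Hodge component, and its sign alternates with $p$.
\end{enumerate}

\begin{statement}\label{st3}
Condition {\rm (Q)} holds if and only if the width of $\Sp^G(f)$ is less than $1$. In this
case there are $\theta$ such that $\Sp^G(f)+\theta$ lies strictly between two consecutive
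integers, and for all these $\theta$ the form on $H_\theta$ is definite.
\end{statement}

\begin{proof}
For a $G$-quasihomogeneous germ the $G$-spectrum consists of the numbers
$\sum w_i+\deg\varphi_j$, so its width is $\max\deg\varphi_j$. Now assume that the width
is less than $1$. The $V$-order of $dx$ belongs to $\Sp^G(f)$, so (S1) gives $f\,dx=0$ in
$\Omega_f$. By Statement~\ref{st1}, $f$ is $G$-equivalent to a $G$-quasihomogeneous germ.
This proves the equivalence. The existence of $\theta$ is clear. By (S3), $H^\theta$ then
has only one Hodge type and does not involve the eigenvalue $1$. It remains to apply (S4).
\end{proof}

\section{Twisted monodromy groups and periods}\label{sec3}

Without symmetry the discriminant is irreducible, and this implies that the Dynkin diagram
is connected \cite{Gabrielov}. The discriminant $\Delta$ is in general reducible. We
connect its components by means of the Brieskorn lattice of the deformation.

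\begin{statement}\label{st4}
Assume that $f$ splits into stable germs and that, for each of these germs, the form on
its one-dimensional space $H_\theta$ is non-zero. Then $H_\theta(f)$ is not a direct sum
of two non-zero $\Gamma_\theta$-invariant subspaces.
\end{statement}

\begin{proof}
Let $p:\XX\to\Lambda$ be the family of the $X_\lambda$. The space $\XX$ is smooth, with
the coordinates $x$, $z$, $\lambda'=(\lambda_2,\ldots,\lambda_\nu)$. Consider two sheaves
on $\Lambda$ consisting of sections of the cohomology bundle over
$\Lambda\setminus\Delta$. The first one is formed by the classes of holomorphic $n$-forms,
and the second one by the classes of Gelfand--Leray forms
$a\,dx\wedge dz/d(f_\lambda+z^N)$. In both cases the coefficients are holomorphic on
preimages of open subsets of $\Lambda$. It is known (\cite{Greuel},
\cite[Chapter 10]{Hertling}) that both sheaves are free $\OO_\Lambda$-modules and that the
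first one is contained in the second one. The coefficient $a$ identifies the quotient with
the direct image of $\OO_\XX/(\partial_xf_\lambda,z^{N-1})$.

Let $\HH'\subset\HH''$ be the $\rho$-components of these sheaves. They are locally free,
and the stalk of $\HH''/\HH'$ at the origin is identified with the local ring
$$
R=\bigl(\C\{x,\lambda'\}/(\partial_xf_\lambda)\bigr)^G .
$$
As an $\OO_{\Lambda,0}$-module, $R$ is generated by the $\varphi_j$.

Let $e$ be a projector of $H^\theta$ commuting with $\Gamma_\theta$. It is a flat
endomorphism of the cohomology bundle. We have to show that $e=0$ or $e=1$.

First we check that $e$ preserves $\HH'$ and $\HH''$. The set $\Sigma$ from
Section~\ref{sec1} is defined by a condition on $\lambda'$ only, and $\Delta$ is finite
over the $\lambda'$-space. So $\Delta\cap\Sigma$ has codimension at least two. By the
Hartogs theorem it suffices to work near a point $\lambda^0\in\Delta\setminus\Sigma$.

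The fibre $X_{\lambda^0}$ has one orbit of singular points, which gives a vanishing line
$L\subset H_\theta$. By the assumption, $H_\theta=L\oplus L^\perp$. The monodromy around
$\Delta$ is trivial on $L^\perp$ and has an eigenvalue different from $1$ on $L$. Let
$H^\theta=S\oplus I$ be the dual decomposition, where $I$ is the annihilator of $L$. The
projector $e$ preserves $I$ and acts on the line $S$ by a number
$c(\lambda^0)\in\{0,1\}$.

Let $U$ be a small ball around $\lambda^0$. The classes from $I$ are zero on all cycles
vanishing at $\lambda^0$. So they extend to the Stein manifold $p^{-1}(U)$ and are
represented there by closed holomorphic forms. Thus $\OO_U\otimes I\subset\HH'$. The
classes from $L^\perp$ have zero intersection numbers with all these vanishing cycles. So
they are represented by cycles away from the singular points of $X_{\lambda^0}$, and the
integrals of sections of $\HH''$ over them are holomorphic on $U$. Therefore, for a
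section $\sigma=\sigma_S+\sigma_I$ of $\HH'$ (or of $\HH''$), one has
$\sigma_I\in\OO_U\otimes I$, and $\sigma_S$ belongs to the same sheaf as $\sigma$. Hence
so does
$$
e\sigma=c(\lambda^0)\sigma_S+e\sigma_I .
$$
We also see that $e$ acts on the non-zero stalk of $\HH''/\HH'$ at $\lambda^0$ by the
number $c(\lambda^0)$.

Now let $\nabla_j$ be the Gauss--Manin derivative with respect to $\lambda_j$. For a
holomorphic $n$-form $\eta$ in $x,z$ depending on $\lambda'$ one has
$$
\nabla_j[\eta]\equiv-\left[\frac{\varphi_j\,d\eta}{d(f_\lambda+z^N)}\right]
\pmod{\HH'} ,
$$
where $d$ is the differential in $x,z$. Consequently the map $\nabla_1:\HH'_0\to R$ is
surjective, and $\nabla_j\sigma=\varphi_j\nabla_1\sigma$ in $R$ for every
$\sigma\in\HH'_0$. Since $e$ is flat, in $R$ we get
$$
e(\varphi_j\nabla_1\sigma)=\nabla_j(e\sigma)=\varphi_j\nabla_1(e\sigma)
=\varphi_j\,e(\nabla_1\sigma).
$$
So $e$ acts on $R$ as the multiplication by an idempotent. The ring $R$ is local, and this
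idempotent is $0$ or $1$. Replacing $e$ by $1-e$ if necessary, we get $c(\lambda^0)=0$ for
all $\lambda^0\in\Delta\setminus\Sigma$ near the origin. Then the transpose of $e$
annihilates all summands of (\ref{eq3}) for a small $\lambda\notin\Sigma$. Thus $e=0$.
\end{proof}

\begin{statement}\label{st5}
If the group $\Gamma_\theta\subset GL(H_\theta)$ is irreducible and relatively compact,
then $\Sp^G(f)+\theta\subset(m,m+1]$ for an integer $m$.
\end{statement}

\begin{proof}
Write $\Gamma=\Gamma_\theta$. The radical of the form is either zero or the whole space.
In the second case $\Gamma$ is trivial, so $\nu=1$ and there is nothing to prove. Thus we
assume that the form is non-degenerate. Then the classical monodromy does not have the
eigenvalue $1$ on $H^\theta$.

We start with a projective model. We may assume that $f$ is a polynomial. Let $d$ be a
multiple of $N|G|$ exceeding $N$, $\mu+1$ and the usual degrees of $f$ and of the
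$\varphi_j$. The invariant homogeneous forms $r(x)$ of degree $d$ have no common zeros
outside the origin. Hence the linear system in $\P^{n+1}$ spanned by these forms, by $z^d$
and by the homogenization of $f+z^N$ has the origin as its only base point. By the Bertini
theorem, for generic $r$ and $c$ the projective closure of $\{f+r+z^N+cz^d=0\}$ is smooth
outside the origin. The germ $f+r$ is $G$-equivalent to $f$ and has the same Jacobian
ideal, so we replace $f$ by it. The germ $z^N+cz^d$ is equivariantly equivalent to $z^N$.
Thus the $X_\lambda$ can be regarded as open parts of the projective closures $Y_\lambda$
of the hypersurfaces $\{f_\lambda+z^N+cz^d=0\}$. Outside these parts the family is smooth
and topologically trivial over $\Lambda$.

Let $\lambda\notin\Delta$. By the non-degeneracy, $H_\theta$ embeds in
$H_n(Y_\lambda;\C)^\rho$ and is complementary to its orthogonal. The monodromy changes a
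class by an element of $H_\theta$ and therefore is trivial on this orthogonal. Dually,
$$
M:=H^n(Y_\lambda;\C)^\rho=H^\theta\oplus T ,
$$
with the trivial monodromy on $T$. So the local system $M$ has the monodromy group
$\Gamma$ and admits a flat positive definite Hermitian metric. Since $\rho$ is
non-trivial, $M$ lies in the primitive cohomology. Together with its Galois conjugates it
forms a polarized rational variation of Hodge structure on $\Lambda\setminus\Delta$.

By Selberg's lemma, $\Gamma$ has a torsion-free normal subgroup $\Gamma_0$ of finite
index. The corresponding covering of $\Lambda\setminus\Delta$ extends to a finite map from
a normal space to $\Lambda$. The fundamental group of $\Lambda\setminus\Delta$ does not
change when the ball shrinks, so this space has one point over the origin. Let $W$ be a
projective resolution of this space which changes nothing over $\Lambda\setminus\Delta$
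and in which the preimage of $\Delta$ has normal crossings. The fibre $E\subset W$ over
the origin is a connected projective variety.

The monodromy of $M$ around a component of the preimage of $\Delta$ is quasi-unipotent
\cite[(4.5)]{Schmid}. Being unitary, it has finite order. It belongs to $\Gamma_0$ and
thus is trivial. The same is then true for the Galois conjugates of $M$. A polarized
variation of Hodge structure extends across a normal crossing divisor with trivial local
monodromies (\cite[Theorem 9.5]{Griffiths}, \cite[(4.11)]{Schmid}). So $M$, with its Hodge
filtration, extends to $W$.

Let $Z$ be a projective resolution of an irreducible component of $E$ of positive
dimension. On $Z$ each bundle $F^pM$ is a holomorphic subbundle of a unitary flat bundle.
So its degree with respect to a K\"ahler class is non-positive. On the other hand, by
Griffiths' curvature formula \cite{Griffiths}, the Hodge metric on $\det F^pM$ has
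semipositive curvature, which vanishes identically only if $F^pM$ is flat. Therefore the
Hodge filtration is flat along $Z$.

Let $\widehat W\to W$ be the unramified covering with the group $\Gamma_0$ which
trivializes $M$, and let $\widehat E$ be the preimage of $E$. The Hodge filtration gives a
holomorphic map $\Phi$ from $\widehat W$ to a flag manifold of $M$. By the previous
paragraph, $\Phi(\widehat E)$ is at most countable. The variety $E$ is a deformation
retract of a neighbourhood, and this neighbourhood contains the preimage of a smaller ball
in $\Lambda$. Hence $\pi_1(E)\to\Gamma_0$ is surjective and $\widehat E$ is connected. It
follows that $\Phi(\widehat E)$ is a single flag $F_0$.

Over $\Lambda\setminus\Delta$ the space $\widehat W$ is the Galois covering with the group
$\Gamma$, and there the map $\Phi$ is $\Gamma$-equivariant. Take a ray in the
$\lambda_1$-axis. After a finite base change, every lifting of the punctured axis to $W$
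extends over the centre of the disc. So every lifting of the ray to $\widehat W$ tends to
a point of $\widehat E$, and along it $\Phi$ tends to $F_0$. The group $\Gamma$ permutes
these liftings. Thus $\gamma F_0=F_0$ for all $\gamma\in\Gamma$.

The monodromy of $M$ along the $\lambda_1$-axis has finite order, so $F_0$ is the limit
Hodge filtration of this one-parameter degeneration. On the parts with eigenvalues
different from $1$, the restriction to the Milnor fibre is an isomorphism from the limit
mixed Hodge structure to that of the vanishing cohomology \cite{St76}. In $M$ this part is
$H^\theta$. Hence the Hodge filtration of $H^\theta$ is $F_0\cap H^\theta$ and is
$\Gamma$-invariant. By the irreducibility it has only one jump, and (S3) gives the
statement.
\end{proof}

\section{$G$-simplicity and monodromy for arbitrary actions}\label{sec4}

\begin{theorem}\label{main}
Let $G\subset GL(n,\C)$ be any finite group and let $f\in\mm^2$ be a $G$-invariant germ
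with an isolated critical point. The following conditions are equivalent:
\begin{enumerate}
\item[{\rm 1)}] $f$ is $G$-simple;
\item[{\rm 2)}] the width of $\Sp^G(f)$ is less than $1$;
\item[{\rm 3)}] for some $\theta$ the group $\Gamma_\theta$ is irreducible and relatively
compact;
\item[{\rm 4)}] $f$ splits into stable germs and for some $\theta$ the form on $H_\theta$
is definite.
\end{enumerate}
\end{theorem}

\begin{proof}
By Statement~\ref{st3}, condition 2) is equivalent to (Q). So 1) implies 2) by
Statement~\ref{st1}, and 2) implies 4) by Statements~\ref{st2} and~\ref{st3}.

Assume 4). Then $\Gamma_\theta$ preserves a definite form, so it is relatively compact and
completely reducible. The form is non-zero on each summand of (\ref{eq3}). By
Statement~\ref{st4}, $\Gamma_\theta$ is irreducible. Thus 4) implies 3). By
Statement~\ref{st5}, 3) implies 2). In particular, 4) and (Q) are equivalent for every
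invariant germ.

It remains to deduce 1) from 4). Fix $k>\mu$. Let $g\in(\mm^2)^G$ be a polynomial of
degree at most $k$ close to the $k$-jet of $f$. By the versality, $g$ is $G$-equivalent to
the germ of some $f_\lambda$ at a $G$-fixed critical point. Parameters outside $\Sigma$
are dense in $\Lambda$, so $g$ splits into stable germs. By (\ref{eq3}), the form on
$H_\theta(g)$ is definite. Hence $g$ satisfies 4) and therefore (Q).

The $k$-jets of equivariant automorphisms form a connected algebraic group. The jets with
the Milnor number at most $\mu$ form a Zariski open subset of $(\mm^2/\mm^{k+1})^G$.
Partition this subset into finitely many smooth irreducible locally closed strata,
invariant under this group, on each of which the Milnor number is constant. For $g$ as
above, Statement~\ref{st2}b) shows that the tangent space to its stratum coincides with
the tangent space to its orbit. So the orbit of $g$ is open in the stratum. A stratum
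contains at most one open orbit. Thus only finitely many orbits meet a neighbourhood of
the jet of $f$.
\end{proof}

\begin{remarks}
{\bf 1.} For a $G$-simple germ, 3) and 4) hold for every $\theta$ described in
Statement~\ref{st3}.

{\bf 2.} For a $G$-simple germ, the finite map $\ell$ from the proof of
Statement~\ref{st2} is unramified over the polynomials without multiple roots, since the
critical values are local coordinates. So the theorem of Lyashko and Looijenga
\cite{Looijenga} extends to all finite groups: the complement of $\Sigma$ is a $K(\pi,1)$
space, where $\pi$ is a subgroup of index $\nu!/\prod_j(1-\deg\varphi_j)$ in the braid
group on $\nu$ strings.
\end{remarks}

\section{$G$-simplicity and monodromy for real actions}\label{sec5}

Arnold's criterion concerns the usual intersection form of a stabilization, which
corresponds to $\theta=1/2$, and it contains no irreducibility condition. For general
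actions neither of the two modifications made in Theorem~\ref{main} can be avoided.

\begin{examples}
{\bf 1.} Let $G=\Z_3$ act on $\C^2$ by multiplying $x$ by cubic roots of unity, and let
$f=x^3+y^7$. The algebra $Q_f^G$ has the basis $1,y,\ldots,y^5$, and $\Sp^G(f)$ consists
of the numbers $1/3+j/7$, $1\le j\le6$. So $f$ is $G$-simple, and the form on $H_{2/3}$ is
definite. However, $\Sp^G(f)+1/2$ contains both $41/42$ and $47/42$. By (S4), the form on
the subspace $H_{1/2}$ of the vanishing homology of $x^3+y^7+z^2$ is indefinite. The germ
$f$ splits into stable germs of the type $x^3+y^2$, to which Statement~\ref{st4} applies.
If $\Gamma_{1/2}$ were finite, it would therefore be irreducible, contrary to
Statement~\ref{st5}. So $\Gamma_{1/2}$ is infinite.

{\bf 2.} Let $f=x_1^4+\ldots+x_8^4$, and let $G$ consist of the diagonal matrices $\gamma$
with $\gamma^4=1$ and $\det\gamma=\pm1$. The algebra $Q_f^G$ has the basis $1$,
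$(x_1\cdots x_8)^2$. So $\Sp^G(f)=\{2,6\}$, and $f$ is not $G$-simple. The Milnor number
is constant in the $G$-miniversal deformation. Thus $\Delta=\{\lambda_1=0\}$, and every
$\Gamma_\theta$ is a finite cyclic group. Add three squares of new variables, so that
their number becomes $11$. The Hodge types on the $\det$-isotypic component are then
$(7,3)$ and $(3,7)$, while a Morse germ has the type $(5,5)$. By (S4), the intersection
form on this component is negative definite.
\end{examples}

Now assume that the action is {\em real}, i.e. that $G$ preserves a non-degenerate
quadratic form $q$. Then $\det\gamma=\pm1$ for $\gamma\in G$. Adding squares of
$G$-invariant variables only shifts the $G$-spectrum and so does not affect
$G$-simplicity. Thus we may assume that $n\equiv3\pmod4$. Let $X_f$ be the Milnor fibre of
$f$, and let
$$
L_f=\{a\in H_{n-1}(X_f;\Z):\ \gamma_*a=(\det\gamma)\,a\ \mbox{ for all }\gamma\in G\}.
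$$
The {\em equivariant monodromy group} is the image of $\pi_1(\Lambda\setminus\Delta)$ in
the group of automorphisms of $L_f$. For $\Z_2$ and for corner singularities these are the
objects considered in \cite{Ar78, GZR2}.

\begin{theorem}\label{real}
Let a finite group $G$ act on $\C^n$, $n\equiv3\pmod4$, by a real representation, and let
$f\in\mm^2$ be a $G$-invariant germ with an isolated critical point. The following
conditions are equivalent:
\begin{enumerate}
\item[{\rm 1)}] $f$ is $G$-simple;
\item[{\rm 2)}] $f$ is simple as a germ without symmetry;
\item[{\rm 3)}] the intersection form on $L_f$ is negative definite;
\item[{\rm 4)}] the equivariant monodromy group is finite.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume 1). By Statement~\ref{st1} we may take $f$ to be $G$-quasihomogeneous. Its Hessian
determinant is invariant, since $(\det\gamma)^2=1$, and spans the top degree part of
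$Q_f$. By (Q) this degree is less than $1$. Theorem~\ref{main} for the trivial group
gives~2). Condition 2) implies 3), since the whole Milnor lattice of a simple germ is
negative definite \cite{AGV}. Condition 3) implies 4), since a definite lattice has
finitely many isometries.

Assume 4). The germ $f$ has an invariant Morse approximation \cite{Roberts}; let us recall
why. Among the small invariant polynomials $h$ of degree at most $3|G|$, take one for
which $f+h$ has the maximal number of critical points near the origin. Suppose that one of
these points, $x$, is degenerate. By interpolation and averaging, there is an invariant
polynomial $h_1$ of degree at most $3|G|$ whose $2$-jet at $x$ is $y\mapsto q(y-x)$. For
small $\varepsilon\ne0$, the point $x$ is a non-degenerate critical point of
$f+h+\varepsilon h_1$. By the conservation of the Milnor number, the number of critical
points increases, a contradiction.

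Put $\widetilde f=f+z_1^2+z_2^2+z_3^2$, with the trivial action on the new variables. It
splits into Morse germs, and these are stable. Adding four squares changes neither the
Milnor lattice nor its monodromy. Hence $H_{1/2}(\widetilde f)=L_f\otimes\C$, and the
group $\Gamma_{1/2}$ of $\widetilde f$ is the equivariant monodromy group of $f$. The
vanishing cycles of $\widetilde f+z^2$ have the self-intersection number $-2$, so
Statement~\ref{st4} applies. Being finite, the group $\Gamma_{1/2}$ is therefore
irreducible. By Statement~\ref{st5}, the width of $\Sp^G(\widetilde f)=\Sp^G(f)+3/2$ is
less than $1$. By Theorem~\ref{main}, $f$ is $G$-simple.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ar72} V.I.~Arnold. Normal forms for functions near degenerate critical points,
the Weyl groups of $A_k$, $D_k$, $E_k$ and Lagrangian singularities. Funct. Anal. Appl. 6
(1972), 254--272.

\bibitem{Ar78} V.I.~Arnold. Critical points of functions on a manifold with boundary, the
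simple Lie groups $B_k$, $C_k$, and $F_4$ and singularities of evolutes. Russian Math.
Surveys 33:5 (1978), 99--116.

\bibitem{AGV} V.I.~Arnold, S.M.~Gusein-Zade, A.N.~Varchenko. Singularities of
differentiable maps, Vol.~II. Birkh\"auser, 1988.

\bibitem{Astashov} E.A.~Astashov. Classification of $\Z_3$-equivariant simple function
germs. Math. Notes 105:2 (2019), 161--172.

\bibitem{Entov} M.~Entov. On the A-D-E classification of the simple singularities of
functions. arXiv:alg-geom/9405007.

\bibitem{Gabrielov} A.M.~Gabrielov. Bifurcations, Dynkin diagrams, and modality of
isolated singularities. Funct. Anal. Appl. 8 (1974), 94--98.

\bibitem{Goryunov} V.V.~Goryunov. Unitary reflection groups associated with singularities
of functions with cyclic symmetry. Russian Math. Surveys 54:5 (1999), 873--893.

\bibitem{Greuel} G.-M.~Greuel. Der Gau\ss-Manin-Zusammenhang isolierter Singularit\"aten
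von vollst\"andigen Durchschnitten. Math. Ann. 214 (1975), 235--266.

\bibitem{Griffiths} P.A.~Griffiths. Periods of integrals on algebraic manifolds, III.
Publ. Math. IH\'ES 38 (1970), 125--180.

\bibitem{GZR2} S.M.~Gusein-Zade, A.-M.Ya.~Rauch. On simple $\Z_2$-invariant and corner
function germs. Mat. Zametki 107:6 (2020), 855--864; arXiv:1907.01087.

\bibitem{GZR3} S.M.~Gusein-Zade, A.-M.Ya.~Rauch. On simple $\Z_3$-invariant function
germs. Funktsional. Anal. i Prilozhen. 55:1 (2021), 56--64.

\bibitem{Hertling} C.~Hertling. Frobenius manifolds and moduli spaces for singularities.
Cambridge University Press, 2002.

\bibitem{Le} L\^e D\~ung Tr\'ang. Une application d'un th\'eor\`eme d'A'Campo \`a
l'\'equisingularit\'e. Indag. Math. 35 (1973), 403--409.

\bibitem{Looijenga} E.~Looijenga. The complement of the bifurcation variety of a simple
singularity. Invent. Math. 23 (1974), 105--116.

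\bibitem{Proskurnin} I.~Proskurnin. Actions of a group of prime order without
equivariantly simple germs. arXiv:2603.07112.

\bibitem{Roberts} M.~Roberts. Equivariant Milnor numbers and invariant Morse
approximations. J. London Math. Soc. (2) 31 (1985), 487--500.

\bibitem{Saito} K.~Saito. Quasihomogene isolierte Singularit\"aten von Hyperfl\"achen.
Invent. Math. 14 (1971), 123--142.

\bibitem{SS} J.~Scherk, J.H.M.~Steenbrink. On the mixed Hodge structure on the cohomology
of the Milnor fibre. Math. Ann. 271 (1985), 641--665.

\bibitem{Schmid} W.~Schmid. Variation of Hodge structure: the singularities of the period
mapping. Invent. Math. 22 (1973), 211--319.

\bibitem{Slodowy} P.~Slodowy. Einige Bemerkungen zur Entfaltung symmetrischer Funktionen.
Math. Z. 158 (1978), 157--170.

\bibitem{St76} J.H.M.~Steenbrink. Mixed Hodge structure on the vanishing cohomology. In:
Real and complex singularities (Oslo, 1976), Sijthoff and Noordhoff, 1977, 525--563.

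\bibitem{St77} J.H.M.~Steenbrink. Intersection form for quasi-homogeneous singularities.
Compositio Math. 34 (1977), 211--223.

\bibitem{Varchenko} A.N.~Varchenko. A lower bound for the codimension of the stratum
$\mu={\rm const}$ in terms of the mixed Hodge structure. Moscow Univ. Math. Bull. 37:6
(1982), 30--33.

\end{thebibliography}

\end{document}
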